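\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pibar}{\overline{\pi}}
\newcommand{\src}{\mathfrak{s}}
\newcommand{\tar}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}

\title{Hanna Neumann and Inertia Theorems for Polymatroids}
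\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shomroni's $\Gamma$-polymatroid theorem bounds the Euler characteristic of a polymatroid on a
Stallings core graph by its value on one edge, and contains the finite index case of the Hanna
Neumann conjecture. We remove the finite index restriction in two ways. For arbitrary
$\Gamma$-polymatroids, we replace the single edge by a set of $-\chi(\Gamma)$ edges. This gives a
Hanna Neumann inequality for polymatroids, which contains both Shomroni's theorem for non-cyclic
subgroups and the full Friedman--Mineyev theorem. For invariant polymatroids, we prove an inertia
theorem, which contains both the recent sharp bound in terms of the compressed rank and
Jaikin-Zapirain's theorem that compressed subgroups are strongly inert. As applications, we bound
the probability that random word values solve a system of equations in a finite group action, and
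characterize compressed subgroups by an inequality between $f$-invariants. We also show that the
compressed rank bound is false without invariance.
\end{abstract}

\tableofcontents

\section{Introduction}

We fix a free group $\FF$ with a finite basis $B$. The letters $H$ and $J$ always denote finitely
generated subgroups of $\FF$. Shomroni \cite{Sho26a} attached an Euler characteristic to
polymatroids on the Stallings core graph of $H$, and proved a gap theorem for it. The sequel
\cite{Sho26b} finds the optimal gap for invariant polymatroids, in terms of the
\textbf{compressed rank}
\[ \pibar(H)\defeq\min\{\rk(J): H\le J\le\FF\}. \]
Both theorems model a situation in which $H$ fixes something, such as a finite set, a finite
dimensional subspace or a partition. We drop this restriction, by letting the polymatroid live on
an arbitrary graph that maps to the core graph of $H$. We prove two theorems in this setting
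(Theorems~\ref{thm_bridge} and~\ref{thm_inertia}), and use them to
\begin{itemize}
\item extend the Friedman--Mineyev theorem from graphs to polymatroids;
\item give a short elementary proof that compressed subgroups are strongly inert;
\item extend the strong form of Reiter's conjecture from fixed points to arbitrary systems of
equations in a finite group action;
\item and compare Bowen's $f$-invariant of $\FF$ with that of a subgroup.
\end{itemize}

\subsubsection*{The Hanna Neumann conjecture}
For core graphs $\Gamma$ and $\Delta$, let $\Gamma\times\Delta$ denote the core of their fiber
product. Its components correspond to the non-trivial intersections of conjugates of the subgroups
that $\Gamma$ and $\Delta$ represent. Friedman \cite{Fri15} and Mineyev \cite{Min12} proved the
strengthened Hanna Neumann conjecture,
\begin{equation}\label{eq_SHNC}
-\chi(\Gamma\times\Delta)\le\chi(\Gamma)\cdot\chi(\Delta).
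\end{equation}
The theorems of \cite{Sho26a,Sho26b} recover the part of \eqref{eq_SHNC} that concerns the
components covering $\Gamma$, that is, the intersections of finite index.
Corollary~\ref{cor_HN} is a statement about polymatroids that recovers all of \eqref{eq_SHNC}.

\subsubsection*{Compressed and inert subgroups}
A subgroup $H\ne1$ with core graph $\Gamma$ is \textbf{compressed} if $\pibar(H)=\rk(H)$. It is
\textbf{strongly inert} if $-\chi(\Gamma\times\Delta)\le-\chi(\Delta)$ for every core graph
$\Delta$; this implies that $H$ is \textbf{inert}, that is, $\rk(H\cap J)\le\rk(J)$ for every $J$.
Dicks and Ventura \cite{DV96} asked whether compressed subgroups are inert. Jaikin-Zapirain
\cite[Corollaries 1.2 and 3.13]{Jai24} proved that they are strongly inert, using the universal
division rings of fractions of free group algebras. Theorem~\ref{thm_inertia} shows that this
holds for all invariant polymatroids, and its proof uses only submodularity.

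\subsubsection*{Reiter's conjecture and Bowen's $f$-invariant}
Reiter's conjecture, proved in \cite{Sho26a} and sharpened in \cite{Sho26b}, bounds the probability
that the image of $H$ under a random homomorphism to a finite group fixes a given point. In
Theorem~\ref{thm_words}, the generators of $H$ are instead required to move given points to given
places. For compressed $H$, the probability is at most that of independent uniform elements, up to
a factor that counts orbits.

Similarly, the bounds of \cite{Sho26a,Sho26b} on the $f$-invariant assume that $H$ fixes a
generating partition $\xi$. In Theorem~\ref{thm_f} we show that
$f_{\FF}(\xi)\le f_H(\xi)$ holds for every process if and only if $H$ is compressed.

\subsection*{The main theorems}

\begin{definition}
A \textbf{labeled graph} is a finite directed graph whose edges are labeled by letters of $B$.
\textbf{Morphisms} preserve labels and directions. We denote by $E_b(\Theta)$ the set of
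$b$-labeled edges of $\Theta$, by $\src,\tar$ the source and target maps, and
$\chi(\Theta)\defeq|V(\Theta)|-|E(\Theta)|$. A \textbf{core graph} is a labeled graph, not
necessarily connected, in which $\src$ and $\tar$ are injective on every $E_b$ and all degrees
are at least $2$.
\end{definition}

A connected labeled graph $\Gamma$ \textbf{carries} the subgroup of words read along the closed
paths at a base vertex. The rank of this subgroup is at most $1-\chi(\Gamma)$, with equality for
core graphs. For $H\ne1$, the core $\Gamma_B(H)$ of the Schreier graph $H\backslash\FF$ carries
a conjugate of $H$.

A \textbf{polymatroid} on a finite set is an increasing submodular real function $h$ on its subsets
with $h(\emptyset)=0$. We denote $h(U\mid U')\defeq h(U\cup U')-h(U')$. By submodularity, this
number can only decrease when $U'$ grows.

\begin{definition}[{cf.\ \cite[Definitions 1.6 and 3.10]{Sho26a}}]\label{def_poly}
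Let $\Theta$ be a labeled graph. A \textbf{$\Theta$-polymatroid} consists of a polymatroid on
$V(\Theta)$ and one on each $E_b(\Theta)$, all denoted by $h$, such that
\begin{equation}\label{eq_morphism}
h(U\mid U')\ge h(\src(U)\mid\src(U'))\qquad\text{and}\qquad h(U\mid U')\ge h(\tar(U)\mid\tar(U'))
\end{equation}
for all $b\in B$ and $U,U'\subseteq E_b(\Theta)$. It is \textbf{invariant} if
$h(U)=h(\src(U))=h(\tar(U))$ for all such $U$. Its \textbf{Euler characteristic} is
$\chi(h)\defeq h(V(\Theta))-\sum_{b\in B}h(E_b(\Theta))$.
\end{definition}

Let $\Gamma$ be a connected core graph carrying a non-cyclic subgroup $H$, and let $h$ be a
$\Gamma$-polymatroid. The two known theorems, \cite[Theorem 3.20]{Sho26a} and
\cite[Theorem 1.5]{Sho26b} respectively, state that
\begin{align}
\chi(h)&\le-h(\{e\})&&\text{for some edge }e,\label{eq_old}\\
\chi(h)&\le(1-\pibar(H))\cdot h(\{v\})&&\text{for every vertex $v$, if $h$ is invariant.}
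\label{eq_new}
\end{align}
Our first theorem strengthens \eqref{eq_old}. It does not assume invariance.

\begin{theorem}[The bridge theorem]\label{thm_bridge}
One can assign to every core graph $\Theta$ a set $\Br(\Theta)$ of exactly $-\chi(\Theta)$ edges,
so that every morphism $\Theta\to\Gamma$ of core graphs maps $\Br(\Theta)$ into $\Br(\Gamma)$, and
every $\Theta$-polymatroid $h$ satisfies
\begin{equation}\label{eq_bridge}
\chi(h)\le-\sum_{b\in B}h\big(\Br(\Theta)\cap E_b(\Theta)\big).
\end{equation}
\end{theorem}

Equality holds for $h(U)=|U|$. The set $\Br(\Theta)$ consists of Mineyev's order-essential edges
\cite{Min12}, in the form of Dicks's \emph{bridges} \cite{Dic11}. Its size and its behavior under
morphisms are due to them, although we reprove both. The new statement is the inequality
\eqref{eq_bridge}.

\begin{corollary}[The Hanna Neumann inequality for polymatroids]\label{cor_HN}
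Let $p\colon\Theta\to\Gamma$ be a morphism of core graphs, let $h$ be a $\Theta$-polymatroid, and
let $\delta\ge0$ satisfy $h(U)\ge\delta|U|$ for all $e\in E(\Gamma)$ and $U\subseteq p^{-1}(e)$.
Then
\[ -\delta\cdot\chi(\Theta)\le\chi(\Gamma)\cdot\chi(h). \]
\end{corollary}

\begin{proof}[Proof assuming Theorem~\ref{thm_bridge}]
For $e\in\Br(\Gamma)$, let $U_e\defeq\Br(\Theta)\cap p^{-1}(e)$. By \eqref{eq_bridge},
$\delta|U_e|\le h(U_e)\le-\chi(h)$. There are $-\chi(\Gamma)$ sets $U_e$, and they partition a set
of size $-\chi(\Theta)$. Summing over $e$ gives the claim.
\end{proof}

When $p$ is the identity, Corollary~\ref{cor_HN} is \eqref{eq_old}. When
$\Theta=\Gamma\times\Delta$, it gives \eqref{eq_SHNC}.

Our second theorem strengthens \eqref{eq_new}. For a morphism $p\colon\Theta\to\Gamma$ and an
invariant $\Theta$-polymatroid $h$, define the \textbf{Euler characteristic over $\Gamma$} by
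\[ \chi_\Gamma(h)\defeq\sum_{v\in V(\Gamma)}h(p^{-1}(v))-\sum_{e\in E(\Gamma)}h(p^{-1}(e)). \]

\begin{theorem}[The inertia theorem]\label{thm_inertia}
Let $\Gamma$ be a connected labeled graph carrying $H$, let $p\colon\Theta\to\Gamma$ be any
morphism of labeled graphs, and let $h$ be an invariant $\Theta$-polymatroid. Let $D\ge0$ satisfy
$h(p^{-1}(e))\le D$ for every $e\in E(\Gamma)$. Then
\[ \chi(h)\le\chi_\Gamma(h)+\big(1-\chi(\Gamma)-\pibar(H)\big)\cdot D. \]
In particular, if $H$ is compressed and $\Gamma=\Gamma_B(H)$, then $\chi(h)\le\chi_\Gamma(h)$.
\end{theorem}

When $p$ is the identity, Theorem~\ref{thm_inertia} is \eqref{eq_new}. Our proof builds on the
proof of \eqref{eq_new} in \cite{Sho26b}, which is credited there to ChatGPT~6, and which turns
Narayanan's principal partitions \cite{Nar91} into quotients of $\Gamma$. That proof uses that all
vertices and edges have the same value. We observe that the partitions still define quotient
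graphs when the cells of $\Gamma$ carry arbitrary fibers.

The invariance hypothesis in \eqref{eq_new} cannot be removed:

\begin{proposition}\label{prop_counter}
Let $|B|=n+1\ge3$. There are a connected core graph $\Gamma$ carrying a compressed subgroup of rank
$n$, and a $\Gamma$-polymatroid $h$ with $h(\{e\})=1$ for every edge $e$, such that
$\chi(h)\ge-2$.
\end{proposition}

One natural statement remains open. For an invariant polymatroid on a core graph, one would like
to have $-\chi_\Gamma(h)\le\chi(\Gamma)\cdot\chi(h)$ with no hypothesis on $\Gamma$ or on the
fibers. We prove this only up to a factor of $2$ (Proposition~\ref{prop_two}). We also do not
improve the other half of \cite[Theorem 3.20]{Sho26a}, about tight polymatroids on a cycle.

\subsection*{Overview of the paper}
Section~\ref{sec_apps} derives the applications from the two theorems.
Sections~\ref{sec_bridge} and~\ref{sec_inertia} prove Theorems~\ref{thm_bridge}
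and~\ref{thm_inertia}, and are independent of each other. Section~\ref{sec_limits} proves
Proposition~\ref{prop_counter} and the bound with the factor $2$.

\section{Applications of the Main Theorems}\label{sec_apps}

The polymatroids in this section are those of \cite[Section 2]{Sho26a}. We place them on graphs
that need not cover $\Gamma$.

\subsection{Intersections of subgroups}

\begin{corollary}[Friedman--Mineyev; Jaikin-Zapirain]
The inequality \eqref{eq_SHNC} holds for all core graphs, and every non-trivial compressed subgroup
is strongly inert.
\end{corollary}

\begin{proof}[Proof assuming Theorems~\ref{thm_bridge} and~\ref{thm_inertia}]
Let $\Theta\defeq\Gamma\times\Delta$, with projections $p$ to $\Gamma$ and $p_\Delta$ to $\Delta$.
Since $\src$ and $\tar$ are injective on $E_b(\Delta)$, the formula $h(U)\defeq|p_\Delta(U)|$
defines an invariant $\Theta$-polymatroid. Every vertex of $\Delta$ outside the subgraph
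$p_\Delta(\Theta)$ meets at least two ends of edges outside this subgraph, so
$\chi(h)=\chi(p_\Delta(\Theta))\ge\chi(\Delta)$.

As $p_\Delta$ is injective on the fibers of $p$, we have $h(U)=|U|$ inside each fiber. Hence
Corollary~\ref{cor_HN} applies with $\delta=1$, and gives \eqref{eq_SHNC}. For the same reason
$\chi_\Gamma(h)=\chi(\Theta)$. So if $\Gamma$ is the core graph of a compressed subgroup, then
$\chi(\Delta)\le\chi(h)\le\chi(\Theta)$ by Theorem~\ref{thm_inertia}.
\end{proof}

\subsection{Equations in finite group actions}\label{subsec_words}

The next two applications share a construction. Let $w_1,\ldots,w_k$ be non-trivial reduced words
generating $H$, and let $A_1,\ldots,A_k$ be finite sets. Let $\Gamma$ be a wedge of $k$ circles,
the $i$-th subdivided to read $w_i$. Let $\Theta$ be the disjoint union of paths $P_{i,a}$, for
$i\le k$ and $a\in A_i$, where $P_{i,a}$ reads $w_i$. Let $p$ wrap $P_{i,a}$ around the $i$-th
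circle. The fiber over the wedge point is the set $V_0$ of endpoints of the paths.

For an invariant $\Theta$-polymatroid $h$, let $d_i$ be its value on the set of starting points of
the paths $P_{i,a}$, $a\in A_i$. By invariance, the fibers over the $|w_i|$ edges and the
$|w_i|-1$ inner vertices of the $i$-th circle all have the value $d_i$. So
Theorem~\ref{thm_inertia} reads
\begin{equation}\label{eq_wedge}
\chi(h)\le h(V_0)-\sum_{i=1}^k d_i+(k-\pibar(H))\cdot\max_i d_i .
\end{equation}

\begin{theorem}\label{thm_words}
Let $w_1,\ldots,w_k\ne1$ generate $H$, and let a finite group $G$ act on a finite set $X$ from the
right. For $i\le k$, let $A_i\subseteq X$ and $g_i\in G$, and let $N_i$ be the index in $G$ of the
pointwise stabilizer of $A_i$. Denote $t\defeq\sum_i|A_i|(|w_i|+1)$. Then, for a uniformly random
homomorphism $\alpha\colon\FF\to G$,
\[ \Pr\big(a.\alpha(w_i)=a.g_i\text{ for all $i\le k$ and }a\in A_i\big)
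\le|X^t/G|\cdot\frac{(\max_i N_i)^{k-\pibar(H)}}{N_1\cdots N_k}. \]
\end{theorem}

Here $X^t/G$ is the set of orbits of the diagonal action. Its size is bounded independently of $n$
for $S_n$ acting on $\{1,\ldots,n\}$, and for $\mathrm{GL}_n(\mathbb F_q)$ acting on
$\mathbb F_q^n$. Note that $1/(N_1\cdots N_k)$ is the probability of the same event for $k$
independent uniform elements of $G$. For a transitive action, the choice $A_i=\{a\}$ and $g_i=1$
gives the strong form of Reiter's conjecture \cite[Theorem 3.29]{Sho26b}, with another value of
$t$.

\begin{proof}[Proof assuming Theorem~\ref{thm_inertia}]
Take $\Theta$ as above, so $|V(\Theta)|=t$. Let $\varphi_0\colon V_0\to X$ map the start of
$P_{i,a}$ to $a$ and its end to $a.g_i$. Call $\varphi\colon V(\Theta)\to X$ \textbf{valid} for
$\alpha$ if $\varphi(\src(e)).\alpha(b)=\varphi(\tar(e))$ for all $b\in B$ and $e\in E_b(\Theta)$.
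The event in the theorem occurs exactly when some extension of $\varphi_0$ is valid.

Fix an extension $\varphi$ that is valid for some $\alpha$. For $U\subseteq V(\Theta)$, let $h(U)$
be the logarithm of the index of the pointwise stabilizer of $\varphi(U)$. This is a polymatroid
\cite[Theorem 3.1]{CY02}, and by validity it defines an invariant $\Theta$-polymatroid, with
$d_i=\log N_i$. The admissible values of $\alpha(b)$ form a coset of the pointwise stabilizer of
$\varphi(\src(E_b(\Theta)))$. Hence $\varphi$ is valid with probability
$\exp(-\sum_b h(E_b(\Theta)))$, and so is every function in its $G$-orbit.

This orbit contains exactly $\exp(h(V(\Theta))-h(V_0))$ extensions of $\varphi_0$. So it
contributes $\exp(\chi(h)-h(V_0))$ to the union bound. Now apply \eqref{eq_wedge} and sum over at
most $|X^t/G|$ orbits.
\end{proof}

\subsection{Bowen's \texorpdfstring{$f$}{f}-invariant}

Let $\FF$ act on a standard probability space by measure preserving maps. Let $\xi$ be a
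generating partition of finite Shannon entropy, and let $\mathcal A$ be an invariant
sub-$\sigma$-algebra. For a finite $A\subseteq\FF$, denote by $\Ent(A)$ the Shannon entropy of
$\bigvee_{g\in A}g^{-1}\xi$ conditioned on $\mathcal A$. This function is increasing and
submodular, and $\Ent(Ag)=\Ent(A)$. For a basis $S$ of a subgroup $H$, let
\[ \Phi_S(A)\defeq\Ent(A)+\sum_{s\in S}\big(\Ent(A\cup As)-2\Ent(A)\big),
\qquad f_H(\xi)\defeq\inf_A\Phi_S(A), \]
where $A$ runs over the balls around $1$ in the Cayley graph of $(H,S)$. Thus $f_H(\xi)$ is
Bowen's $f$-invariant, relative to $\mathcal A$, of the $H$-process generated by $\xi$. By
\cite[Theorem 5.3]{Bow10}, $f_\FF(\xi)$ is the same for all generating partitions of finite
entropy. In particular, $f_\FF(\xi)\le\Phi_B(A)$ for every finite non-empty $A\subseteq\FF$.
Subgroups of finite index are treated by Seward's subgroup formula \cite{Sew14}.

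\begin{theorem}\label{thm_f}
Let $1\ne H\le\FF$.
\begin{enumerate}
\item[\textup{(a)}] If $H$ is compressed, then $f_\FF(\xi)\le f_H(\xi)$.
\item[\textup{(b)}] If $H$ is not compressed, then $f_\FF(\xi)>f_H(\xi)$ for some action and some
$\xi$, with $\mathcal A$ trivial.
\item[\textup{(c)}] Let $J\le H$ be a non-cyclic subgroup that fixes $\xi$. Let $\delta\ge0$
satisfy $\Ent(A)\ge\delta|A|$ whenever the elements of $A\subseteq H$ represent distinct cosets
$Jg$. Then
\[ \delta\cdot(\rk(J)-1)\le-(\rk(H)-1)\cdot f_\FF(\xi). \]
\end{enumerate}
\end{theorem}

Part (c) is a Hanna Neumann inequality for entropy. For $J=H$ it is the gap
$f_\FF(\xi)\le-\Ent(\{1\})$ of \cite[Section 2.4]{Sho26a}.

\begin{proof}[Proof assuming Theorems~\ref{thm_bridge} and~\ref{thm_inertia}]
Let $\Theta$ be a non-empty labeled graph, and let $\varphi\colon V(\Theta)\to\FF$ satisfy
$b^{-1}\varphi(\src(e))^{-1}\xi=\varphi(\tar(e))^{-1}\xi$ for all $b\in B$ and
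$e\in E_b(\Theta)$. Then $h(U)\defeq\Ent(\varphi(U))$ defines an invariant $\Theta$-polymatroid.
Denote $W\defeq\varphi(V(\Theta))$. The partitions attached to $W$ and to $Wb$ both refine the
partition attached to $\varphi(\tar(E_b(\Theta)))$, so
$\Ent(W\cup Wb)\le2\Ent(W)-h(E_b(\Theta))$. Therefore, as in \cite[Section 2.4]{Sho26a},
\begin{equation}\label{eq_f_chi}
f_\FF(\xi)\le\Phi_B(W)\le\chi(h).
\end{equation}

(a) Let $A$ be a ball in $H$. Use the construction of Section~\ref{subsec_words} with
$\{w_1,\ldots,w_k\}=S$ and all $A_i=A$. Let $\varphi$ map the vertex of $P_{i,a}$ reached after
reading a prefix $u$ to $au$. Then $\varphi(V_0)=A\cup AS$ and $d_i=\Ent(A)$. By
\eqref{eq_f_chi}, \eqref{eq_wedge} and submodularity,
\[ f_\FF(\xi)\le\Ent(A\cup AS)-|S|\cdot\Ent(A)\le\Phi_S(A). \]

(b) Take $J\ge H$ with $\rk(J)<\rk(H)$. Consider independent uniform bits indexed by
$J\backslash\FF$, and let $\xi$ be the partition given by the bit at the coset $J$. Then $\Ent(A)$
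is $\log2$ times the number of cosets $Jg$ with $g\in A$. So $f_H(\xi)=(1-\rk(H))\log2$. For a ball
$A$ in $\FF$, the number $\Phi_B(A)/\log2$ is the Euler characteristic of the subgraph of the
Schreier graph of $J$ induced on the image of $A$. This subgraph is connected, so
$f_\FF(\xi)\ge(1-\rk(J))\log2$.

(c) Let $p\colon\Gamma_B(J)\to\Gamma_B(H)$ be the morphism $Jg\mapsto Hg$, and let $\varphi$ choose
a representative of each coset. The sources of the edges in one fiber of $p$ have the form $Jug$,
where $g$ is fixed and the elements $u\in H$ lie in distinct cosets of $J$. So
$h(U)\ge\delta|U|$ inside each fiber. Now combine Corollary~\ref{cor_HN} with \eqref{eq_f_chi}.
\end{proof}

\section{The Bridge Theorem and its Proof}\label{sec_bridge}

The proof of \eqref{eq_old} in \cite{Sho26a} passes to a subgroup whose vertices can be ordered
compatibly with all edges. We work with $\Theta$ itself, and order its vertices by how low one can
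stay while walking from them to infinity. This order is not compatible with all edges, but it fails
in a controlled way, and the failure produces the right hand side of \eqref{eq_bridge}.

\subsection*{Lowest rays}

Let $T$ be the Cayley tree of $\FF$, with an edge $(g,b)$ from $g$ to $gb$ for all $g\in\FF$ and
$b\in B$. Fix a total order on $\FF$ that is invariant under multiplication on both sides
\cite{Neu49}, and any total order on $B$. Order the edges $(g,b)$ lexicographically. Then the left
action of $\FF$ on $T$ preserves the order, and
\begin{equation}\label{eq_descend}
g<1\quad\Longrightarrow\quad g\mu<\mu\text{ for every edge $\mu$ of }T.
\end{equation}
We denote $\eps_b\defeq(1,b)$. A \textbf{ray} is a one-sided infinite reduced path.

Let $\Theta$ be a core graph. For $v\in V(\Theta)$, let $T_v\subseteq T$ be the subtree spanned by
the reduced words that can be read from $v$. If $e\in E_b(\Theta)$, then $T_{\src(e)}$ contains
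$\eps_b$, and $T_{\src(e)}=bT_{\tar(e)}$.

\begin{definition}[\cite{Dic11}]
An edge $e\in E_b(\Theta)$ is a \textbf{bridge} if $T_{\src(e)}$ contains a bi-infinite reduced
path whose largest edge is $\eps_b$. We denote the set of bridges by $\Br(\Theta)$.
\end{definition}

A morphism $p$ of core graphs satisfies $T_v\subseteq T_{p(v)}$, so it maps bridges to bridges.

\begin{lemma}\label{lem_minimax}
For every $v\in V(\Theta)$ there is an edge $M(v)$ of $T_v$ such that
\begin{enumerate}
\item[\textup{(i)}] $M(v)$ is the largest edge of some ray from $1$ in $T_v$;
\item[\textup{(ii)}] every ray from $1$ in $T_v$ contains an edge $\mu\ge M(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a ray from $1$ in $T_v$; such rays exist, as all degrees in $\Theta$ are at least
$2$. Follow the projection of $\rho$ to $\Theta$ until a vertex first repeats. This initial segment
reads a word $uc$. Here $u$ is read along an embedded path, and $c$ along an embedded cycle that
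meets this path only at its end. Both infinite words $uc^{\infty}$ and $uc^{-\infty}$ are reduced
and can be read from $v$. Let $g\defeq ucu^{-1}\ne1$, and let $I$ be the segment $[u,uc]$ in $T$.
The two corresponding rays are
\[ [1,u]\cup\bigcup_{j\ge0}g^jI\qquad\text{and}\qquad[1,u]\cup\bigcup_{j<0}g^jI. \]
Let $\rho'$ be the first if $g<1$, and the second if $g>1$. By \eqref{eq_descend}, $\rho'$ has a
largest edge, and this edge is at most the largest edge of $[1,uc]\subseteq\rho$. Since
$|uc|\le|V(\Theta)|$, only finitely many rays $\rho'$ arise in this way. Let $M(v)$ be the smallest
of their largest edges.
\end{proof}

We now compare the values of $M$ at the two ends of an edge. Fix $b\in B$ and denote
$\eps\defeq\eps_b$. Removing $\eps$ splits $T$ into two components. Let $T_b^-$ be the edge set of
the one containing $1$, and $T_b^+$ the edge set of the one containing $b$. For $e\in E_b(\Theta)$,
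let
\[ m_\src(e)\defeq M(\src(e)),\qquad m_\tar(e)\defeq bM(\tar(e)). \]
These two edges have the properties (i) and (ii) for rays in $T_{\src(e)}$ that start at $1$ and at
$b$, respectively. Define
\[ L_b\defeq\{e\in E_b(\Theta):m_\src(e)<\eps\},\qquad
R_b\defeq\{e\in E_b(\Theta):m_\tar(e)<\eps\}. \]

\begin{lemma}\label{lem_edge}
Let $e\in E_b(\Theta)$. Then $\max(m_\src(e),\eps)=\max(m_\tar(e),\eps)$. Denoting this edge by
$m(e)$, we have:
\begin{enumerate}
\item[\textup{(a)}] if $e\in L_b$ then $m_\src(e)\in T_b^-$, and if $e\in R_b$ then
$m_\tar(e)\in T_b^+$;
\item[\textup{(b)}] $m_\src(e)=\eps$ if and only if $e\in R_b\setminus L_b$, and $m_\tar(e)=\eps$
if and only if $e\in L_b\setminus R_b$;
\item[\textup{(c)}] $m(e)>\eps$ if and only if $e\notin L_b\cup R_b$, and then
$m_\src(e)=m_\tar(e)=m(e)$;
\item[\textup{(d)}] $e$ is a bridge if and only if $e\in L_b\cap R_b$.
\end{enumerate}
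\end{lemma}

\begin{proof}
A ray from $1$ becomes a ray from $b$ by adding or deleting the initial edge $\eps$. So, by (i) and
(ii), $m_\tar(e)\le\max(m_\src(e),\eps)$. The symmetric inequality holds too, which proves the
first claim.

By (i) and (ii), $e\in L_b$ exactly when $T_{\src(e)}$ contains a ray from $1$ all of whose edges
are smaller than $\eps$. Such a ray avoids $\eps$, so it lies in $T_b^-$. The same holds for $R_b$,
with rays from $b$ in $T_b^+$. This proves (a) and (d).

If $e\in R_b\setminus L_b$, then $\eps\le m_\src(e)\le m(e)=\eps$. Conversely, assume that
$m_\src(e)=\eps$. Then $e\notin L_b$, and some ray from $1$ has $\eps$ as its largest edge. This
ray starts with $\eps$, and the rest of it shows that $e\in R_b$. By symmetry, (b) follows.

Finally, $m(e)=\eps$ if and only if $m_\src(e)\le\eps$. By (b), this means that $e\in L_b\cup R_b$,
which proves (c).
\end{proof}

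Sorting the edges of $T$ by the first step of the geodesic from $1$ that ends with them gives the
partition
\begin{equation}\label{eq_partition}
E(T)=\bigsqcup_{b\in B}\Big(\big(\{\eps_b\}\cup T_b^+\big)\ \sqcup\
b^{-1}\big(\{\eps_b\}\cup T_b^-\big)\Big).
\end{equation}
If $M(v)$ lies in $\{\eps_b\}\cup T_b^+$, then $v$ is the source of a $b$-labeled edge. If it lies
in $b^{-1}(\{\eps_b\}\cup T_b^-)$, then $v$ is the target of one. In both cases we say that $v$
\textbf{exits} through this end of this edge. So every vertex exits through exactly one edge-end.

\begin{corollary}[Mineyev, Dicks]\label{cor_count}
$|\Br(\Theta)|=-\chi(\Theta)$.
\end{corollary}

\begin{proof}
Let $e\in E_b(\Theta)$. Its source end is an exit if and only if
$m_\src(e)\in\{\eps_b\}\cup T_b^+$, and its target end is an exit if and only if
$m_\tar(e)\in\{\eps_b\}\cup T_b^-$. By Lemma~\ref{lem_edge}, a bridge has no exit, and every other
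edge has exactly one. Hence $|V(\Theta)|=|E(\Theta)|-|\Br(\Theta)|$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm_bridge}}

It remains to prove \eqref{eq_bridge}. For an edge $\mu$ of $T$, let $V_\mu$ and $V_{<\mu}$ be the
sets of vertices $v$ with $M(v)=\mu$ and with $M(v)<\mu$, and let
$\partial(\mu)\defeq h(V_\mu\mid V_{<\mu})$. Only finitely many of these numbers are non-zero, and
their sum telescopes:
\[ h(V(\Theta))=\sum_{\mu\in E(T)}\partial(\mu). \]
Fix $b\in B$, and abbreviate $\eps=\eps_b$, $L=L_b$ and $R=R_b$. We bound the contribution of the
two parts of \eqref{eq_partition} indexed by $b$. Below, $\{m_\src=\mu\}$ and similar expressions
denote subsets of $E_b(\Theta)$.

Let $\mu\in\{\eps\}\cup T_b^+$. Every vertex of $V_\mu$ is the source of a $b$-labeled edge, so
$V_\mu=\src(\{m_\src=\mu\})$. Moreover, $V_{<\mu}\supseteq\src(\{m_\src<\mu\})$. By submodularity
and \eqref{eq_morphism},
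\[ \partial(\mu)\le h\big(\{m_\src=\mu\}\mid\{m_\src<\mu\}\big). \]
By Lemma~\ref{lem_edge}, the right hand side is $0$ if $\mu<\eps$, is $h(R\mid L)$ if $\mu=\eps$,
and is $h(\{m=\mu\}\mid\{m<\mu\})$ if $\mu>\eps$.

Let $\mu\in\{\eps\}\cup T_b^-$. As the order is invariant, we have
$V_{b^{-1}\mu}=\tar(\{m_\tar=\mu\})$ and $V_{<b^{-1}\mu}\supseteq\tar(\{m_\tar<\mu\})$. Hence
\[ \partial(b^{-1}\mu)\le h\big(\{m_\tar=\mu\}\mid\{m_\tar<\mu\}\big). \]
The right hand side is $0$ if $\mu<\eps$, is $h(L\mid R)$ if $\mu=\eps$, and is again
$h(\{m=\mu\}\mid\{m<\mu\})$ if $\mu>\eps$.

Every $\mu>\eps$ lies in exactly one of $T_b^+$ and $T_b^-$, so it is counted once. The terms with
$\mu>\eps$ therefore telescope to $h(E_b(\Theta))-h(L\cup R)$, by Lemma~\ref{lem_edge}(c). In
total, the contribution of $b$ is at most
\begin{align*}
h(R\mid L)+h(L\mid R)+h(E_b(\Theta))-h(L\cup R)
&=h(E_b(\Theta))-\big(h(L)+h(R)-h(L\cup R)\big)\\
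&\le h(E_b(\Theta))-h(L\cap R),
\end{align*}
by submodularity. By Lemma~\ref{lem_edge}(d), $L\cap R=\Br(\Theta)\cap E_b(\Theta)$. Summing over
$b\in B$ gives \eqref{eq_bridge}.\qed

\section{The Inertia Theorem and its Proof}\label{sec_inertia}

\subsection*{Some polymatroid theory}

The two lemmas below belong to the theory of the principal lattice of partitions \cite{Nar91}; see
\cite{CAZKL16} for their interpretation in information theory. We include the proofs.

Let $\rho$ be a polymatroid on a finite set $Y$. The \textbf{total correlation} of subsets
$U_1,\ldots,U_k\subseteq Y$ is
\[ C_\rho(U_1,\ldots,U_k)\defeq\sum_{i=1}^k\rho(U_i)-\rho(U_1\cup\cdots\cup U_k). \]

\begin{lemma}\label{lem_TC}
If $U_i\subseteq U_i'$ for every $i$, then $C_\rho(U_1,\ldots,U_k)\le C_\rho(U_1',\ldots,U_k')$.
\end{lemma}

\begin{proof}
Enlarge the sets one at a time. If $U\supseteq U_i$ is the current union, then replacing $U_i$ by
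$U_i'$ adds $\rho(U_i'\mid U_i)-\rho(U_i'\mid U)\ge0$.
\end{proof}

For $\lambda>0$, call a non-empty set $A\subseteq Y$ \textbf{$\lambda$-connected} if
$C_\rho(A_1,\ldots,A_k)\ge\lambda(k-1)$ for every partition of $A$ into non-empty sets
$A_1,\ldots,A_k$.

\begin{lemma}\label{lem_partition}
The maximal $\lambda$-connected sets form a partition $\PP_\lambda(\rho)$ of $Y$. It consists of
singletons if $\lambda>\rho(\{y\})$ for all $y\in Y$. Moreover,
\begin{equation}\label{eq_integral}
\sum_{y\in Y}\rho(\{y\})-\rho(Y)=\int_0^\infty\big(|Y|-|\PP_\lambda(\rho)|\big)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\ge0$, let $\psi(\lambda)$ be the minimum of
$\sum_{Q\in\PP}\rho(Q)+\lambda(|Y|-|\PP|)$ over the partitions $\PP$ of $Y$. For $\lambda>0$, take
a minimizer $\PP$ with as few blocks as possible. Each block is $\lambda$-connected, since
splitting it does not decrease the sum.

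Suppose that a $\lambda$-connected set $A$ meets exactly $k\ge2$ blocks $Q_1,\ldots,Q_k$. By
Lemma~\ref{lem_TC},
\[ C_\rho(Q_1,\ldots,Q_k)\ge C_\rho(A\cap Q_1,\ldots,A\cap Q_k)\ge\lambda(k-1). \]
So merging these blocks does not increase the sum, contrary to the choice of $\PP$. Hence the
blocks of $\PP$ are the maximal $\lambda$-connected sets.

If $y\in A$ and $|A|\ge2$, then $C_\rho(\{y\},A\setminus\{y\})\le\rho(\{y\})$. This proves the
second claim. It follows that $\psi(\lambda)=\sum_y\rho(\{y\})$ for large $\lambda$, while
$\psi(0)=\rho(Y)$ by submodularity. Finally, $\psi$ is continuous and piecewise linear, with slope
$|Y|-|\PP_\lambda(\rho)|$ wherever it is differentiable. This gives \eqref{eq_integral}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm_inertia}}

Define polymatroids $\rho$ on $V(\Gamma)$ and $\rho_b$ on $E_b(\Gamma)$ by $A\mapsto h(p^{-1}(A))$.
They do not form an invariant $\Gamma$-polymatroid in general, since $\src(p^{-1}(e))$ may be a
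proper subset of $p^{-1}(\src(e))$. Nevertheless, the endpoint maps preserve
$\lambda$-connectedness.

Indeed, let $A\subseteq E_b(\Gamma)$ be $\lambda$-connected for $\rho_b$, and let $Q_1,\ldots,Q_k$
be a partition of $\src(A)$ into non-empty sets. The sets $A_i\defeq A\cap\src^{-1}(Q_i)$ are
non-empty and partition $A$, and $\src(p^{-1}(A_i))\subseteq p^{-1}(Q_i)$. By Lemma~\ref{lem_TC}
for $h$ on $V(\Theta)$, and then by invariance,
\begin{align*}
C_\rho(Q_1,\ldots,Q_k)&\ge C_h\big(\src(p^{-1}(A_1)),\ldots,\src(p^{-1}(A_k))\big)\\
&=C_{\rho_b}(A_1,\ldots,A_k)\ge\lambda(k-1).
\end{align*}
So $\src(A)$ is $\lambda$-connected for $\rho$. The same holds for $\tar(A)$.

Consequently, $\src$ and $\tar$ map each block of $\PP_\lambda(\rho_b)$ into a block of
$\PP_\lambda(\rho)$. We obtain a labeled graph $\Gamma_\lambda$, with vertex set
$\PP_\lambda(\rho)$ and with $b$-labeled edges $\PP_\lambda(\rho_b)$, together with a surjective
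morphism $\Gamma\to\Gamma_\lambda$. Subtracting the identities \eqref{eq_integral} for the
polymatroids $\rho_b$ from the identity for $\rho$ gives the exact formula
\begin{equation}\label{eq_exact}
\chi(h)=\chi_\Gamma(h)+\int_0^\infty\big(\chi(\Gamma_\lambda)-\chi(\Gamma)\big)\,d\lambda .
\end{equation}
The graph $\Gamma_\lambda$ is connected and carries a subgroup containing $H$, so
$\chi(\Gamma_\lambda)\le1-\pibar(H)$ for every $\lambda$. For $\lambda>D$, no edges are identified
in $\Gamma_\lambda$, by Lemma~\ref{lem_partition}; so $\chi(\Gamma_\lambda)\le\chi(\Gamma)$. Hence
the integral in \eqref{eq_exact} is at most $(1-\chi(\Gamma)-\pibar(H))\cdot D$.\qed

\section{The Limits of the Two Theorems}\label{sec_limits}

\subsection*{Invariance is necessary: proof of Proposition~\ref{prop_counter}}

The idea is to cover many independent words by overlapping copies of a single word.

Write $B=\{x_1,\ldots,x_n,y\}$. Consider the Zimin words $Z_1\defeq x_1$ and
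$Z_i\defeq Z_{i-1}x_iZ_{i-1}$, and let $Z\defeq Z_n$ and $\ell\defeq|Z|$. Each $Z_i$ is both a
prefix and a suffix of $Z$. So $w_i\defeq ZZ_i^{-1}Z$ reduces to a positive word of length less
than $2\ell$ that begins and ends with $Z$.

Let $\Gamma$ consist of a path $v_1\to\cdots\to v_n$ of $y$-labeled edges, with a circle reading
$w_i$ attached at $v_i$ for every $i$. This is a connected core graph, and it carries a subgroup
$H$ of rank $n$. In the abelianization of $\FF$, the images of $Z_1,\ldots,Z_n$ are linearly
independent, and hence so are the images of $w_1,\ldots,w_n$. Therefore $\pibar(H)=n$.

In each circle, mark the initial and the final subpath of length $\ell$. Every marked path reads
$Z$, and the marked paths cover all edges of the circles. Let $z_1,\ldots,z_\ell$ be the standard
basis of $\mathbb Q^\ell$, and attach vectors to the cells of the circles as follows.
\begin{itemize}
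\item For an edge $e$, let $q(e)$ be the sum of $z_j$ over the pairs $(P,j)$ such that $e$ is the
$j$-th edge of the marked path $P$. Then $q(e)\ne0$.
\item For a vertex $v$, let $q(v)$ be the sum of $z_j$ over the pairs $(P,j)$ such that
$1\le j\le\ell-1$ and $v$ is the target of the $j$-th edge of $P$. Then $q(v_i)=0$ for every $i$.
\end{itemize}
Let $\sigma$ be the linear map with $\sigma z_1=0$ and $\sigma z_j=z_{j-1}$ for $j>1$. Let $\tau$
be the linear map with $\tau z_\ell=0$ and $\tau z_j=z_j$ for $j<\ell$. Every vertex has exactly
one incoming and one outgoing edge in its circle, so
\[ q(\src(e))=\sigma q(e)\qquad\text{and}\qquad q(\tar(e))=\tau q(e). \]

On $V(\Gamma)$ and on each $E_{x_i}(\Gamma)$, let $h(U)\defeq\dim\operatorname{span}q(U)$. On
$E_y(\Gamma)$, let $h(U)\defeq1$ for every non-empty $U$. The condition \eqref{eq_morphism} holds
for $x_i$ because $\sigma$ and $\tau$ are linear, and it holds for $y$ because $h$ vanishes on
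$\{v_1,\ldots,v_n\}$. So $h$ is a $\Gamma$-polymatroid, with the value $1$ on every edge.

Let $W$ be the span of all the vectors $q(e)$. Edges with different labels use disjoint sets of
coordinates, so $\sum_i h(E_{x_i}(\Gamma))=\dim W$. Every vertex is the target of an edge of its
circle, so $h(V(\Gamma))=\dim\tau W\ge\dim W-1$. As $h(E_y(\Gamma))=1$, we get $\chi(h)\ge-2$.\qed

\subsection*{Arbitrary fibers over an arbitrary core graph}

The following bound is the polymatroid form of Hanna Neumann's original inequality \cite{Neu57},
and its proof follows her count of branch vertices.

\begin{proposition}\label{prop_two}
Let $p\colon\Theta\to\Gamma$ be a morphism of core graphs, and let $h$ be an invariant
$\Theta$-polymatroid. Then $-\chi_\Gamma(h)\le2\cdot\chi(\Gamma)\cdot\chi(h)$.
\end{proposition}

\begin{proof}
Denote $V\defeq V(\Theta)$. For $U\subseteq V$ and $c\in B\cup B^{-1}$, let $U_c$ be the set of
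vertices of $U$ from which $c$ can be read, and let
$\kappa(U)\defeq\frac12\sum_c h(U_c)-h(U)$. By invariance, $\kappa(V)=-\chi(h)$ and
$\sum_{v\in V(\Gamma)}\kappa(p^{-1}(v))=-\chi_\Gamma(h)$.

We claim that $\kappa(U)\le\kappa(V)$ for every $U$. Order $V$ arbitrarily, and let
$a(u)\defeq h(\{u\}\mid U\cup\{u':u'<u\})\ge0$. Then $\sum_{u\in V}a(u)=h(V)-h(U)$. By
submodularity,
\[ h(V_c)-h(U_c)\ge h(V_c\mid U)\ge\sum_{u\in V_c}a(u). \]
Every vertex lies in at least two of the sets $V_c$, so summing over $c$ proves the claim. In
particular, $\kappa(V)\ge\kappa(\emptyset)=0$.

If $v\in V(\Gamma)$ has degree $2$, then the same two letters, and no others, can be read from
every vertex of $p^{-1}(v)$; so $\kappa(p^{-1}(v))=0$. There are at most $-2\chi(\Gamma)$ other
vertices in $\Gamma$, and each contributes at most $\kappa(V)$.
\end{proof}

By Theorem~\ref{thm_inertia}, the factor $2$ can be removed when $\Gamma$ is the core graph of a
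compressed subgroup. By Corollary~\ref{cor_HN}, it can be removed when $h(U)=\delta|U|$ inside the
fibers of $p$, for some constant $\delta$. We do not know the answer in general.

\begin{question}
Does Proposition~\ref{prop_two} hold without the factor $2$?
\end{question}

\end{document}
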